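\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\kk{\mathfrak{k}}
\def\rank{{\rm rank}\,}

\begin{document}

\title{Sharp thresholds in the inverse theorem for the Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\geq 3$ we determine how large the $U^k$ norm of a bounded function on a cyclic group has to be, compared with its $L^{2^k/(k+1)}$ norm, to force an obstruction to uniformity whose top degree part is an ordinary polynomial phase. The threshold is $C_k=2^{k/2^k}(k+1)^{-(k+1)/2^{k+1}}$. This extends the threshold $2^{-1/8}$, found by Eisner and Tao for $U^3$, to all orders. More generally, $C_k^{r+1}$ is the exact threshold for correlation with a nilsequence whose top degree commutator form has rank at most $2r$. The proofs rest on a sharp inequality for vertical characters on nilmanifolds of arbitrary degree. We also show that, in contrast with the quadratic case, the lower degree part of the obstruction cannot in general be taken to be a polynomial phase.
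\end{abstract}

\tableofcontents

\section{Introduction}

The inverse theorem of Green, Tao and Ziegler \cite{GTZ} says that a bounded function on $\Z_N=\Z/N\Z$ with large $U^k$ norm correlates with a nilsequence of degree $k-1$. For $k\geq 3$ polynomial phases do not suffice \cite{Gow}. They do suffice when the norm is close to its maximum, as Eisner and Tao \cite{ET} showed. The subject of this paper is the value of the norm at which non-commutative obstructions first become necessary.

Throughout the paper $k\geq 3$ is fixed and
$$s=k-1,\qquad \Omega=\{0,1\}^k,\qquad p=\frac{2^k}{k+1},\qquad C_k=\Bigl(\frac{2^k}{(k+1)^{(k+1)/2}}\Bigr)^{1/2^k}.$$
We write $e(x)=e^{2\pi ix}$ and $\T=\R/\Z$, and $\mathcal{C}$ is complex conjugation. Compact spaces carry probability measures. The {\bf Gowers norm} is given by
$$\|f\|_{U^k}^{2^k}=\E_{n\in\Z_N,\,h\in\Z_N^k}\prod_{\omega\in\Omega}\mathcal{C}^{|\omega|}f(n+\omega\cdot h).$$
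It satisfies $\|f\|_{U^k}\leq\|f\|_p$. The exponent $p$ is the only one for which this comparison does not depend on the normalization of the measure. On $\R^n$ the best constant in the same inequality is $C_k^n$, and Gaussians attain it \cite[Theorem 1.6]{ET}.

Eisner and Tao \cite[Section 1.4]{ET} asked how far below the maximum polynomial structure persists, and they answered the question for $k=3$. If $\|f\|_{U^3}>C_3\|f\|_2=2^{-1/8}\|f\|_2$ on a totally ergodic system, then $f$ correlates with a quadratic phase, and the constant is best possible. They obtained the same sufficient condition, with $\|f\|_\infty$ in place of $\|f\|_2$, on intervals and cyclic groups. Their proof depends on the structure of two step nilmanifolds and on the fact that $p=2$ when $k=3$. We are not aware of a threshold theorem for any $k\geq 4$. The quantitative inverse theorems of Manners \cite{Man} and of Leng, Sah and Sawhney \cite{LSS} address small values of the norm and do not locate such constants.

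Our first result holds for every order and can be stated without nilmanifolds.

\begin{theorem}[Threshold theorem]\label{threshold} For every $\epsilon>0$ there are $c,K>0$, depending only on $k$ and $\epsilon$, with the following property. If $f:\Z_N\to\mathbb{C}$ satisfies $|f|\leq 1$ and
$$\|f\|_{U^k}\geq C_k\|f\|_p+\epsilon,$$
then there are integers $a$ and $1\leq Q\leq K$ such that
$$\Bigl\|f(n)\,e\Bigl(-\frac{an^{k-1}}{QN}\Bigr)\Bigr\|_{U^{k-1}(\Z_{QN})}\geq c.$$
If $N$ is prime then one can take $Q=1$.
\end{theorem}

A bounded function with large $U^2$ norm has a large Fourier coefficient, so the case $k=3$ contains the theorem of Eisner and Tao for cyclic groups \cite[Theorem 1.10]{ET}.

It turns out that $C_k$ is the first member of an infinite sequence of thresholds. To describe them we need a measure of non-commutativity.

\begin{definition}[Nilmanifold] A {\bf nilmanifold of degree at most $s$} is a space $X=G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice, together with rational ideals $\g=\g_0=\g_1\supseteq\dots\supseteq\g_{s+1}=0$ of the Lie algebra such that $[\g_i,\g_j]\subseteq\g_{i+j}$. We put $G_i=\exp\g_i$ and $V_i=\g_i/\g_{i+1}$. A {\bf polynomial sequence} is a map $g(n)=\exp(\sum_{i=0}^s n^iA_i)$ with $A_i\in\g_i$. It is {\bf $M$-periodic} if $g(n+M)\Gamma=g(n)\Gamma$ for all $n\in\Z$.
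\end{definition}

\begin{definition}[Rank] Let $\xi:\g_s\to\R$ be linear and integer valued on $\log(\Gamma\cap G_s)$. A {\bf vertical character} of frequency $\xi$ is a continuous function $F$ on $X$ with $F(\exp(Z)x)=e(\xi(Z))F(x)$ for all $Z\in\g_s$. For $1\leq i\leq s-1$ let $B_i:V_i\times V_{s-i}\to\R$ be the pairing induced by $\xi([\cdot,\cdot])$. The {\bf rank} of $\xi$, and of $F$, is
$$r(\xi)=\frac12\sum_{i=1}^{s-1}\rank B_i.$$
\end{definition}

The rank is an integer because $B_{s-i}$ is minus the transpose of $B_i$. A polynomial phase of degree $s$ times a nilsequence of lower degree has rank $0$. For $s=2$, a nonzero frequency on the Heisenberg nilmanifold of dimension $2r+1$ has rank $r$.

\begin{theorem}[Higher thresholds]\label{higher} For every $r\geq 0$ and $\epsilon>0$ there are a number $K$ and a finite list of vertical characters $F:G/\Gamma\to\mathbb{C}$, with $|F|\leq 1$ and of rank at most $r$, on nilmanifolds of degree at most $s$, such that the following holds. If $f:\Z_N\to\mathbb{C}$ satisfies $|f|\leq 1$ and
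$$\|f\|_{U^k}\geq C_k^{r+1}\|f\|_p+\epsilon,$$
then there are a divisor $q\leq K$ of $N$, an integer $0\leq j<q$, a member $F$ of the list and an $(N/q)$-periodic polynomial sequence $g$ with
$$\bigl|\E_{m\in\Z_{N/q}}f(j+qm)\overline{F(g(m)\Gamma)}\bigr|\geq(\epsilon/4)^{2^k}.$$
\end{theorem}

The rank bounds the number of integer parts that are needed to write down the top degree part of a nilsequence.

\begin{definition} A {\bf bracket polynomial} of degree at most $s$ with $r$ brackets is a function $\phi(n)=P(n,u_1(n),\dots,u_r(n))$, where $u_j=\lfloor Q_j(n,u_1,\dots,u_{j-1})\rfloor$. Here $n$ has weight $1$, $u_j$ has a positive integer weight $d_j$, and $Q_j$ and $P$ are real polynomials of weighted degree at most $d_j$ and $s$ respectively.
\end{definition}

\begin{corollary}\label{brackets} Under the hypothesis of Theorem \ref{higher} there is a bracket polynomial $\phi$ of degree at most $s$, with at most $r$ brackets, such that $\|fe(-\phi)\|_{U^{k-1}(\Z_N)}\geq c(k,r,\epsilon)>0$. Here $\phi$ is evaluated on $\{0,\dots,N-1\}$.
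\end{corollary}

The main ingredient of these results is the next inequality. The $U^k$ seminorm on a nilmanifold is recalled in Section \ref{cubes}.

\begin{theorem}[Rank inequality]\label{ineq} If $F$ is a vertical character of rank $r$ on a nilmanifold of degree at most $k-1$, then
$$\|F\|_{U^k}\leq C_k^{\,r}\|F\|_p.$$
\end{theorem}

\begin{theorem}[Optimality]\label{optimal} For every $k\geq 3$ and every $r\geq0$, none of the constants $C_k$, $C_k^{r+1}$ and $C_k^r$ in Theorems \ref{threshold}, \ref{higher} and \ref{ineq} can be decreased. For the first two this remains true if $N$ is required to be prime.
\end{theorem}

One might expect that the hypothesis of Theorem \ref{threshold} gives correlation with a polynomial phase outright, as it does for $k=3$. This is false.

\begin{theorem}[Lower degree obstructions]\label{lower} Let $k=5$ or $k\geq 63$. There are functions $f_N$ on $\Z_N$, with $N$ prime and $N\to\infty$, such that $|f_N|=1$ and $\lim\|f_N\|_{U^k}>C_k$, while
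$$\sup_P\bigl|\E_{0\leq n<N}f_N(n)e(-P(n))\bigr|\to 0.$$
Here $P$ ranges over the real polynomials of any fixed degree.
\end{theorem}

\begin{remark} We do not determine the threshold for outright correlation with a polynomial phase when $k\geq 4$. Optimality in Theorem \ref{optimal} refers to the $L^p$ norm, as it does in \cite{ET}, and not to the $L^\infty$ norm. Our proofs give no explicit values for $c$ and $K$.
\end{remark}

We finish the introduction with an outline of the argument.

\medskip

\noindent{\bf Step 1.~(a partial Fourier transform)} We expand $F$ along an abelian normal subgroup that contains everything of degree above $s/2$. On the Heisenberg nilmanifold this is the Weil--Brezin--Zak transform. It reduces the case $k=3$ to a Euclidean inequality, as in \cite{ET}, and that inequality is a case of Lieb's bound for the ambiguity function \cite{Lieb}.

\medskip

\noindent{\bf Step 2.~(Euclidean directions appear)} The torus coordinates of degree $i$ and the integer frequencies of degree $s-i$ fit together into one locally compact abelian group. Together these groups contain $r$ copies of $\R$. The cube condition says that we integrate over polynomials of degree $i$ from $\Omega$ into the $i$-th group.

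\medskip

\noindent{\bf Step 3.~(integrating degree by degree)} A Brascamp--Lieb inequality gains a factor of $C_k$ or better from each copy of $\R$. The exponent changes with $i$, but it stays between $2$ and $p$ because $i\leq s/2$. This is enough to return to $\|F\|_p$ without loss, although $p\neq 2$.

\medskip

\noindent{\bf Step 4.~(going back to cyclic groups)} A regularity theorem represents the limit of a sequence of functions on cyclic groups by functions on nilmanifolds. We apply Theorem \ref{ineq} to their vertical components.

\section{The Gowers norm of a vertical character}

\subsection{Polynomials on the discrete cube}

Let $A$ be an abelian group. Every function $x:\Omega\to A$ has a unique expansion $x(\omega)=\sum_{S\subseteq[k]}a_S\omega_S$, where $\omega_S=\prod_{j\in S}\omega_j$. The coefficients $a_S$ are integer combinations of the values of $x$. We denote by $P_i(A)$ the group of functions with $a_S=0$ for $|S|>i$, and we put
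$$m_i=\sum_{j\leq i}\binom kj,\qquad p_i=2^k/m_i.$$
Since $m_i+m_{s-i}=2^k$, we have
\begin{equation}\label{exponents}
p=p_1\geq p_2\geq\dots\geq p_{\lfloor s/2\rfloor}\geq 2.
\end{equation}
A Haar measure on $A$ gives the product measure on $P_i(A)\cong A^{m_i}$ through the coefficients.

\begin{lemma}\label{duality} A function $x:\Omega\to\R$ satisfies $\sum_\omega(-1)^{|\omega|}x(\omega)y(\omega)=0$ for all $y\in P_{s-i}(\R)$ if and only if $x\in P_i(\R)$.
\end{lemma}

\begin{proof} The alternating sum vanishes on $P_s(\R)$, which gives one direction. The other follows by comparing dimensions.
\end{proof}

\subsection{A Brascamp--Lieb inequality}

We use Ball's form \cite{Ball} of the Brascamp--Lieb inequality \cite{BL}. If $v_j$ are unit vectors in a Euclidean space $V$ and $\sum_j\theta_jv_j\otimes v_j$ is the identity, with $\theta_j>0$, then for integrable $\varphi_j\geq 0$
$$\int_V\prod_j\varphi_j(\langle x,v_j\rangle)^{\theta_j}dx\leq\prod_j\Bigl(\int_\R\varphi_j\Bigr)^{\theta_j}.$$
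Define
$$c_{k,i}=\prod_{|S|\leq i}\frac{2^{|S|}}{\sqrt{m_i}},\qquad\mbox{so that}\qquad c_{k,1}=C_k^{2^k}.$$

\begin{lemma}\label{bl} Let $A=\R^\rho\times A'$, where $A'$ is a second countable locally compact abelian group, and give $A$ any Haar measure. For measurable functions $F_\omega\geq 0$ on $A$ we have
$$\int_{P_i(A)}\prod_{\omega\in\Omega}F_\omega(x(\omega))\,dx\leq c_{k,i}^{\,\rho}\prod_{\omega\in\Omega}\|F_\omega\|_{p_i}.$$
\end{lemma}

\begin{proof} By Tonelli's theorem the inequality can be applied to one direct factor of $A$ at a time. So it suffices to treat the cases $\rho=0$ and $A=\R$.

For $\rho=0$ we use H\"older's inequality, in the manner of Finner \cite{Fin}. Let $D_\sigma$ be the Hamming ball of radius $i$ about $\sigma\in\Omega$. Restriction to $D_\sigma$ is a map $P_i(A)\to A^{D_\sigma}$ given by a matrix in $GL_{m_i}(\Z)$. This is M\"obius inversion for $\sigma=0$, and reflections of the cube give the other cases. Hence the restriction preserves measure. Each $\omega$ lies in $m_i$ of the balls, so
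$$\prod_\omega F_\omega(x(\omega))=\prod_\sigma\Bigl(\prod_{\omega\in D_\sigma}F_\omega(x(\omega))^{p_i}\Bigr)^{1/2^k}.$$
H\"older's inequality now gives the claim.

For $A=\R$ we view $V=P_i(\R)$ as a subspace of the Euclidean space $\R^\Omega$. The reflections of the cube preserve $V$ and act transitively on $\Omega$. Therefore the projection to $V$ of each standard basis vector has squared length $m_i/2^k=1/p_i$. Let $v_\omega$ be the normalized projections. Then $\sum_\omega p_i^{-1}v_\omega\otimes v_\omega$ is the identity of $V$ and $x(\omega)=p_i^{-1/2}\langle x,v_\omega\rangle$. Ball's inequality with $\varphi_\omega(t)=F_\omega(p_i^{-1/2}t)^{p_i}$ gives the constant $p_i^{m_i/2}$ for the Euclidean measure on $V$.

The functions $\prod_{j\in S}(\omega_j-1/2)$ are orthogonal and have squared length $2^k4^{-|S|}$. They arise from the $\omega_S$ by a unipotent change of basis. So the Euclidean measure is $\prod_{|S|\leq i}2^{k/2-|S|}$ times the coefficient measure. Dividing $p_i^{m_i/2}$ by this number gives $c_{k,i}$.
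\end{proof}

The next lemma says that degree one gives the smallest gain.

\begin{lemma}\label{compare} If $1\leq i\leq(k-1)/2$ then $c_{k,i}\leq c_{k,1}$.
\end{lemma}

\begin{proof} In this proof $k$ varies. Put
$$\Delta(k,i)=-2\log_2c_{k,i}=m_i\log_2m_i-2\sum_{|S|\leq i}|S|.$$
Then $\Delta(k,0)=\Delta(k,k)=0$. For $0<i<k$, let $y\leq 1/2$ be the proportion of the sets $S$ with $|S|\leq i$ that contain $k$. Writing $H$ for the binary entropy, we have
$$\Delta(k,i)-\Delta(k-1,i)-\Delta(k-1,i-1)=m_i(H(y)-2y)\geq 0.$$
In particular $\Delta\geq 0$. Now let $2\leq i\leq(k-1)/2$, so that $k\geq5$, and put $\delta_k=\Delta(k,1)=(k+1)\log_2(k+1)-2k$. Using the recursion twice and then induction on $k$, we get
$$\Delta(k,i)\geq\Delta(k-1,i-1)+\Delta(k-2,i-1)\geq\delta_{k-1}+\delta_{k-2}.$$
It remains to see that $\delta_{k-2}\geq\delta_k-\delta_{k-1}$. This holds for $k=5$ because $\delta_3=2$, $\delta_4>3.6$ and $\delta_5<5.6$. It persists for larger $k$, since the first differences of $(\delta_k)_{k\geq3}$ are greater than $1$ and the second differences are less than $1$.
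\end{proof}

\subsection{Cubes on nilmanifolds}\label{cubes}

We recall some standard facts, for which see \cite[Chapter 12]{HK} and \cite[Chapter 5]{CG}. The {\bf cube group} of $G$ is the subgroup of $G^\Omega$ generated by the maps $\omega\mapsto g^{\omega_S}$ with $g\in G_{|S|}$. Its image in $X^\Omega$ is the compact set of {\bf cubes}. This set has a unique probability measure $\mu$ invariant under the cube group, and
$$\|F\|_{U^k}^{2^k}=\int\prod_{\omega\in\Omega}\mathcal{C}^{|\omega|}F(x_\omega)\,d\mu(x).$$
Taking the quotient by a rational ideal sends $\mu$ to the cube measure of the quotient. Suppose that $X$ has degree at most $i$, and let $T=G_i/(G_i\cap\Gamma)$. Then the cubes of $X$ above a given cube of $X/T$ form one orbit of $P_i(T)$, and the conditional measure on this orbit is uniform.

\subsection{An abelian normal subgroup}\label{abelian}

Let $F$ have frequency $\xi$ and rank $r$. We make two reductions. Convolution on the left preserves the frequency, so by uniform approximation we may assume that $F$ is smooth. The space $\ker\xi\subseteq\g_s$ is a central rational ideal under which $F$ is invariant. After dividing by it, we may assume that $\xi$ is injective.

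Let $b=\lfloor s/2\rfloor$. If $s$ is odd, put $\m=\g_{b+1}$. If $s$ is even, choose a rational maximal isotropic subspace $L\subseteq V_b$ for the alternating form $B_b$, and let $\m$ be its preimage in $\g_b$. In both cases $\m$ is a rational ideal and $[\m,\m]\subseteq\ker\xi=0$. So $M=\exp\m$ is an abelian normal subgroup.

Choose a Mal'cev basis for $\Gamma$ that passes through $\m$ and all the $\g_i$. A basis vector has degree $i$ if it lies in $\g_i\setminus\g_{i+1}$. For $1\leq i\leq b$ let $E_i$ be the set of basis vectors of degree $i$ outside $\m$. For $0\leq i\leq b$ let $E_i'$ be the set of basis vectors of degree $s-i$ inside $\m$. For $1\leq i\leq b$ define
$$\beta_i:\R^{E_i}\to\R^{E_i'},\qquad(\beta_it)(Y)=\sum_{W\in E_i}t_W\,\xi([W,Y]).$$
Here $[W,Y]$ is central, so its exponential is a commutator of two elements of $\Gamma$. Hence $\beta_i$ is an integer matrix. Its rank $r_i$ equals $\rank B_i=\rank B_{s-i}$ if $i<s/2$. If $i=s/2$ then $r_i=\dim(V_b/L)=\frac12\rank B_b$. Therefore
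\begin{equation}\label{ranksum}
r_1+\dots+r_b=r.
\end{equation}

For $t=(t_1,\dots,t_b)$ with $t_i\in[0,1)^{E_i}$, let $\sigma(t)$ be the ordered product of the elements $\exp(t_WW)$. These elements parametrize $G/M\Gamma$ bijectively, and Lebesgue measure corresponds to Haar measure. We apply Section \ref{cubes} to the quotients $G/G_{i+1}M\Gamma$ and obtain the following description of the coordinates $t_i(\omega)$ of a random cube.

\medskip

\noindent$(*)$~{\it Given the functions $t_1,\dots,t_{i-1}$ on $\Omega$, the function $t_i$ mod $1$ is uniformly distributed on a coset of $P_i(\T^{E_i})$.}

\medskip

The fibres of $X\to G/M\Gamma$ are tori, and we expand $F$ along them:
$$F(\sigma(t)\exp(Y)\Gamma)=\sum_\eta\hat F(t,\eta)e(\eta(Y)),\qquad Y\in\m.$$
Only functionals $\eta$ that restrict to $\xi$ on $\g_s$ occur. We write them as $\eta=(\eta_1,\dots,\eta_b)$ with $\eta_i\in\Z^{E_i'}$. Smoothness gives $\sum_\eta\sup_t|\hat F(t,\eta)|<\infty$.

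If we multiply a point of the fibre above $t$ on the left by $\exp(Y)$, with $Y\in\m$, then the term with index $\eta$ is multiplied by $e(\lambda_{t,\eta}(Y))$, where
$$\lambda_{t,\eta}=\eta\circ{\rm Ad}(\sigma(t)^{-1}).$$
Let $\lambda_i(t,\eta)\in\R^{E_i'}$ be the list of values of $\lambda_{t,\eta}$ on $E_i'$.

\begin{lemma}\label{triangular} For $1\leq i\leq b$ we have $\lambda_i(t,\eta)=\eta_i-\beta_it_i+R_i$, where $R_i$ depends only on the $t_j$ and $\eta_j$ with $j<i$.
\end{lemma}

\begin{proof} Let $Y\in E_i'$ and expand ${\rm Ad}(\sigma(t)^{-1})Y$ into iterated brackets. Brackets of total degree above $s$ vanish. So the only surviving terms that involve a vector $W$ of degree at least $i$ are the terms $-t_W[W,Y]$ with $W\in E_i$. They contribute $-(\beta_it_i)(Y)$. Every other term, apart from $Y$ itself, involves only $t_1,\dots,t_{i-1}$ and lies in $\g_{s-i+1}$. On this space $\eta$ is determined by $\xi$ and $\eta_1,\dots,\eta_{i-1}$.
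\end{proof}

\begin{lemma}\label{positive} We have
\begin{equation}\label{posbound}
\|F\|_{U^k}^{2^k}\leq\int\sum_{(\eta(\omega))_{\omega\in\Omega}}\ \prod_{\omega\in\Omega}|\hat F(t(\omega),\eta(\omega))|\,d\mu,
\end{equation}
where the sum is restricted by the conditions
\begin{equation}\label{constraint}
\bigl(\omega\mapsto\lambda_i(t(\omega),\eta(\omega))\bigr)\in P_i(\R^{E_i'}),\qquad 1\leq i\leq b.
\end{equation}
\end{lemma}

\begin{proof} Consider the vector space of maps $w:\Omega\to\m$ whose coordinate at each $Y\in E_i'$ belongs to $P_{s-i}(\R)$. For such a map, $\exp(w)$ lies in the cube group. So the integral defining $\|F\|_{U^k}^{2^k}$ does not change when we replace $x_\omega$ by $\exp(w(\omega))x_\omega$.

Insert the Fourier series and average over $w$ in a ball whose radius tends to infinity. By dominated convergence, only the terms with
$$\sum_\omega(-1)^{|\omega|}\lambda_{t(\omega),\eta(\omega)}(w(\omega))=0\quad\mbox{for all }w$$
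remain. By Lemma \ref{duality} they satisfy (\ref{constraint}). Now take absolute values.
\end{proof}

\subsection{Proof of the rank inequality}

We group the variables as $z_i=(t_i,\eta_i)$ and give $[0,1)^{E_i}\times\Z^{E_i'}$ the product of Lebesgue measure and counting measure. The map $z_i\mapsto(t_i\bmod 1,\ \eta_i-\beta_it_i)$ is a bijection from this space to the group
$$A_i=\{(\tau,\theta)\in\T^{E_i}\times\R^{E_i'}~|~\theta+\beta_i\tau\equiv 0\bmod\Z^{E_i'}\}.$$
The group $A_i$ is an extension of $\T^{E_i}$ by $\Z^{E_i'}$, and our measure becomes a Haar measure on it. Its identity component is the image of $t\mapsto(t\bmod1,-\beta_it)$, which is isomorphic to
$$\R^{E_i}/(\Z^{E_i}\cap\ker\beta_i)\cong\R^{r_i}\times\T^{|E_i|-r_i}.$$
This subgroup is open and divisible, so it is a direct factor. Thus $A_i\cong\R^{r_i}\times A_i'$ for some $A_i'$.

Fix the functions $z_1,\dots,z_{i-1}$ on $\Omega$. By $(*)$, Lemma \ref{triangular} and (\ref{constraint}), the conditions on $z_i=(\tau,\theta):\Omega\to A_i$ are that $\tau$ lies in a given coset of $P_i(\T^{E_i})$ and that $\theta$ lies in a given coset of $P_i(\R^{E_i'})$. A map into $A_i$ belongs to $P_i(A_i)$ exactly when both of its components have degree at most $i$. Hence the admissible $z_i$ form either the empty set or a coset of $P_i(A_i)$.

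The projection $P_i(A_i)\to P_i(\T^{E_i})$ is onto with kernel $P_i(\Z^{E_i'})$. So averaging over $t_i$ and summing over the admissible $\eta_i$ is the same as integrating over this coset with the translated product measure. We can therefore apply Lemma \ref{bl} with $\rho=r_i$.

Define $\Phi_b=|\hat F|$ and
$$\Phi_{i-1}(z_1,\dots,z_{i-1})=\Bigl(\int\Phi_i(z_1,\dots,z_i)^{p_i}dz_i\Bigr)^{1/p_i}.$$
We integrate out $z_b,z_{b-1},\dots,z_1$ in (\ref{posbound}), in this order. Together with Lemma \ref{compare} and (\ref{ranksum}) this gives
$$\|F\|_{U^k}^{2^k}\leq\Phi_0^{2^k}\prod_{i=1}^bc_{k,i}^{\,r_i}\leq\bigl(C_k^{\,r}\Phi_0\bigr)^{2^k}.$$

It remains to prove that $\Phi_0\leq\|F\|_p$. Let $J_i(t_1,\dots,t_i)$ be the $L^p$ norm of $F$ on the fibre of $X$ above $(t_1,\dots,t_i)$. Put $p_0=p$ for this argument. We claim that for fixed $t_1,\dots,t_i$
$$\|\Phi_i\|_{\ell^{p_i}(\eta_1,\dots,\eta_i)}\leq J_i.$$
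For $i=b$ this follows from Parseval's identity, because $p_b\geq 2$ and $p\geq 2$. If it holds for $i$, then by (\ref{exponents})
\begin{align*}
\|\Phi_{i-1}\|_{\ell^{p_{i-1}}}\leq\|\Phi_{i-1}\|_{\ell^{p_i}}&=\Bigl(\int\|\Phi_i\|_{\ell^{p_i}}^{p_i}\,dt_i\Bigr)^{1/p_i}\\
&\leq\Bigl(\int J_i^{p_i}\,dt_i\Bigr)^{1/p_i}\leq\Bigl(\int J_i^{p}\,dt_i\Bigr)^{1/p}=J_{i-1}.
\end{align*}
The case $i=0$ of the claim completes the proof of Theorem \ref{ineq}.\qed

\subsection{Arbitrary functions on a nilmanifold}

A smooth function on $X$ is an absolutely convergent sum $F=\sum_\xi F_\xi$ of vertical characters. Each $F_\xi$ is a weighted average of translates of $F$, so $\|F_\xi\|_\infty\leq\|F\|_\infty$. Results of the following type appear in \cite{ET} and \cite{EZ}.

\begin{lemma}\label{vertical} We have $\|F\|_{U^k}^{2^k}=\sum_\xi\|F_\xi\|_{U^k}^{2^k}$ and $\sum_\xi\|F_\xi\|_p^p\leq\|F\|_p^p$.
\end{lemma}

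\begin{proof} Expand each of the $2^k$ factors in the cube integral. The measure $\mu$ is invariant under $\exp P_s(\g_s)$. By Lemma \ref{duality}, a term with frequencies $(\xi_\omega)$ therefore vanishes unless $\omega\mapsto\xi_\omega$ is constant. This gives the identity.

On each orbit of $G_s$ the functions $|F_\xi|$ are constant. By Parseval's identity and $p\geq2$, the sum $\sum|F_\xi|^p\leq(\sum|F_\xi|^2)^{p/2}$ is at most the mean of $|F|^p$ on the orbit. Integration gives the inequality.
\end{proof}

\begin{corollary}\label{component} Let $F$ be smooth with $|F|\leq 1$ and $\|F\|_{U^k}\geq C_k^{r+1}\|F\|_p+\epsilon$. Then there is a frequency $\xi$ of rank at most $r$ with $\|F_\xi\|_2^{2k}\geq\epsilon^{2^k}$.
\end{corollary}

\begin{proof} Recall that $2^k=p(k+1)$. By Theorem \ref{ineq} and Lemma \ref{vertical}, the frequencies of rank above $r$ contribute at most $(C_k^{r+1}\|F\|_p)^{2^k}$ to $\|F\|_{U^k}^{2^k}$. The remaining ones contribute at least $\epsilon^{2^k}$. For each of them $\|F_\xi\|_{U^k}^{2^k}\leq\|F_\xi\|_p^{p(k+1)}\leq\|F_\xi\|_2^{2k+2}$. Since $\sum_\xi\|F_\xi\|_2^2\leq 1$, the claim follows.
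\end{proof}

\section{Thresholds on cyclic groups}

\subsection{Rank and brackets}

The correspondence between nilsequences and bracket polynomials is due to Bergelson and Leibman \cite{BeL}. To count the brackets we use a polarization in the sense of Kirillov (see \cite{CG}). The passage to a free nilpotent cover, and the comparison of two functions with the same frequency, are devices from \cite{GTZ}.

\begin{proposition}\label{bracketform} Let $F$ be a vertical character of frequency $\xi$ and rank $r$. There are finitely many continuous functions $\Psi_\nu$ on a nilmanifold $G'/\Gamma'$ of degree at most $s-1$ such that for every polynomial sequence $g$
$$F(g(n)\Gamma)=\sum_\nu e(\phi_\nu(n))\Psi_\nu(g'(n)\Gamma').$$
Here $g'$ is a polynomial sequence and the $\phi_\nu$ are bracket polynomials of degree at most $s$ with $r$ brackets. If $r=0$ and $\log g(n)=\sum n^iA_i$, then there is one term, and its phase is a real polynomial whose coefficient of $n^s$ is $\xi(A_s)$.
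\end{proposition}

\begin{proof} Take the free Lie algebra on a Mal'cev basis of $\g$ adapted to the filtration. Give each generator its degree as a weight, and divide by the brackets of weight above $s$. The result is a graded rational Lie algebra whose filtration maps onto that of $\g$. The frequency pulls back to a frequency of the same rank, and polynomial sequences lift coefficient by coefficient. The function $F$ pulls back for every sufficiently small rational lattice. So we may assume that $\g=\bigoplus V_i$ is graded, and we are free to shrink $\Gamma$.

Extend $\xi$ by zero to $V_1,\dots,V_{s-1}$. The radical $\{W~|~\xi([W,\g])=0\}$ is a graded subalgebra. Let $\h$ be its sum with the ideal $\m$ defined as in Section \ref{abelian}. Then $\h$ is a graded rational subalgebra with $\xi([\h,\h])=0$. By (\ref{ranksum}) it has codimension $r$.

Complete a homogeneous rational basis of $\h$ to a basis of $\g$ by homogeneous rational vectors $W_1,\dots,W_r$ of degrees $d_1\leq\dots\leq d_r$. After multiplying the basis by a sufficiently divisible integer, we can take $\log\Gamma$ to be its integer span. Let $\kk_j$ be the span of $\h$ and $W_j,\dots,W_r$. Then
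$$[\kk_j,\kk_j]\subseteq\h+\g_{d_j+1}\subseteq\kk_{j+1}.$$
So the coefficient of $W_j$ in the logarithm is a homomorphism $\kappa_j:\exp\kk_j\to\R$. Its kernel is $\exp\kk_{j+1}$, and it is integer valued on $\Gamma\cap\exp\kk_j$.

For $x\in G$ put $x_1=x$ and
$$u_j=\lfloor\kappa_j(x_j)\rfloor,\quad t_j=\kappa_j(x_j)-u_j,\quad x_{j+1}=\exp(-t_jW_j)\,x_j\exp(-u_jW_j).$$
Then $x\Gamma=\exp(t_1W_1)\cdots\exp(t_rW_r)x_{r+1}\Gamma$ with $t_j\in[0,1)$ and $x_{r+1}\in\exp\h$. Applying $\kappa_1,\kappa_2,\dots$ in turn shows that in such a representation the $t_j$ are unique, and that $x_{r+1}$ is unique modulo $\Gamma\cap\exp\h$. Since $\xi\circ\log$ is a homomorphism on $\exp\h$, the function
$$\chi(x\Gamma)=e(\xi(\log x_{r+1}))$$
is well defined. It transforms under $G_s$ with frequency $\xi$. It is continuous on the nonempty open $G_s$-invariant set $O$ on which all $t_j$ are nonzero.

Cover $X$ by finitely many translates $y_\nu O$, and choose a $G_s$-invariant continuous partition of unity $\rho_\nu$ with supports in these sets. The functions
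$$\Psi_\nu(x)=\rho_\nu(x)F(x)\overline{\chi(y_\nu^{-1}x)}$$
are continuous and $G_s$-invariant, so they descend to $G/G_s\Gamma$. We have $F(x)=\sum_\nu\chi(y_\nu^{-1}x)\Psi_\nu(x)$.

Now run the construction on the polynomial sequence $x=y_\nu^{-1}g(n)$, and give $u_j$ the weight $d_j$. By induction and the Baker--Campbell--Hausdorff formula, the $V_i$ component of $\log x_j$ is a polynomial in $n,u_1,\dots,u_{j-1}$ of weighted degree at most $i$. Hence $\xi(\log x_{r+1})$ is a bracket polynomial of the required form. If $r=0$ then $O=X$, and we can use the single phase $\xi(\log g(n))$.
\end{proof}

\begin{lemma}\label{rational} If $\xi$ has rank $0$, then there is a positive integer $q_1$ such that $q_1M\xi(A_s)\in\Z$ for every $M$-periodic polynomial sequence $g(n)=\exp(\sum n^iA_i)$.
\end{lemma}

\begin{proof} By the Baker--Campbell--Hausdorff formula, $\log(g(n)^{-1}g(n+h))$ is a polynomial in $n,h$ of total degree at most $s$. It vanishes at $h=0$. So its coefficient of $n^{s-1}$ has the form $hZ$. Here $Z-sA_s$ is a combination of brackets of $A_1,\dots,A_{s-1}$ whose indices sum to $s$. (Brackets with this index sum that involve $A_0$ vanish.) These brackets lie in the spaces $[\g_i,\g_{s-i}]$, so $\xi(Z)=s\xi(A_s)$.

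For $h=M$ and $n\in\Z$ the polynomial takes values in $\log\Gamma$, whose coordinates in a rational basis have a common denominator. Hence the coordinates of $MZ$ have a denominator depending only on $X$.
\end{proof}

\subsection{Limits of functions on cyclic groups}

We use three results from nilspace theory.

\begin{enumerate}
\item {\it Regularity} (Candela and Szegedy \cite[Theorem 1.5]{CS}). For every $\eta>0$ and every positive sequence $(\delta_m)$ there is an $m_0$ with the following property. Each $f$ on $\Z_N$ with $|f|\leq 1$ can be written as $F\circ\varphi+v+u$ where, for some $m\leq m_0$, the map $\varphi$ is a $\delta_m$-balanced morphism into one of the first $m$ compact $s$-step nilspaces of finite rank, $F$ is $m$-Lipschitz, $|F|\leq 1$, $|u|\leq 1$, $\|v\|_1\leq\eta$ and $\|u\|_{U^k}\leq\delta_m$. A morphism is $\delta$-balanced if, in each dimension up to $1/\delta$, the image of the uniform measure on cubes is within $\delta$ of the cube measure, in a fixed metric for the weak topology.

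\item {\it The limit nilspace} (Candela, Gonz\'alez-S\'anchez and Szegedy \cite[Sections 2 and 3]{CGS}). Suppose that such a nilspace receives arbitrarily well balanced morphisms from cyclic groups. Then it is a finite disjoint union of nilmanifolds of degree at most $s$, and these are the fibres of a morphism onto a finite abelian group. The preimages of the fibres under a sufficiently balanced morphism are the cosets of a subgroup. The restrictions to these cosets become arbitrarily well balanced as the morphism does.

\item {\it Lifting} (\cite[Section 6]{CS}). A morphism from $\Z_M$ to a nilmanifold is given by an $M$-periodic polynomial sequence.
\end{enumerate}

\begin{lemma}\label{limit} Let $f_i$ be functions on $\Z_{N_i}$ with $|f_i|\leq 1$, and let $\eta>0$. Along a subsequence there are a common divisor $q$ of the $N_i$ and, for $0\leq j<q$, smooth functions $F_j$ with $|F_j|\leq1$ on nilmanifolds $G^{(j)}/\Gamma^{(j)}$ of degree at most $s$, such that
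$$f_i(j+qm)=F_j(g_{i,j}(m)\Gamma^{(j)})+v_i(j+qm)+u_i(j+qm).$$
Here $\|v_i\|_p\leq\eta$, $|u_i|\leq1$ and $\|u_i\|_{U^k}\to 0$. The $g_{i,j}$ are $(N_i/q)$-periodic polynomial sequences, and the image under $g_{i,j}$ of the uniform measure on cubes tends weakly to the cube measure.
\end{lemma}

\begin{proof} Fix a small $\eta'>0$ as the $L^1$ error. We claim that for some $m$ and every $\delta>0$, infinitely many $f_i$ have a decomposition as in (1) with parameters $m$ and $\delta$. Otherwise we could choose for every $m$ a value $\delta_m$ that works for only finitely many $i$, and (1) would fail for this sequence $(\delta_m)$.

Along a subsequence the nilspace is therefore fixed, the parameter $\delta$ tends to $0$, and the Lipschitz functions converge uniformly. Apply (2) and (3), and pass to a subsequence on which the assignment of residue classes to fibres is fixed. Replace the limit function by a smooth uniform approximation and move the difference into $v_i$. The original $v_i$ satisfy $|v_i|\leq3$ and $\|v_i\|_1\leq\eta'$, so we get $\|v_i\|_p\leq\eta$ if $\eta'$ and the approximation error are small enough.
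\end{proof}

We also need the converse of the inverse theorem.

\begin{lemma}\label{converse} Let $\Psi$ be a continuous function on a nilmanifold of degree at most $d$, where $d\geq 1$, and let $\delta>0$. There is a $c>0$ with the following property. If $f$ is a function on $\Z_M$ with $|f|\leq 1$, if $I\subseteq[0,M)$ is an interval, and if $|\sum_{n\in I}f(n)\overline{\Psi(g(n)\Gamma)}|\geq\delta M$ for a polynomial sequence $g$, then $\|f\|_{U^{d+1}(\Z_M)}\geq c$.
\end{lemma}

\begin{proof} We may assume that $\Psi$ is Lipschitz and $M\geq2$. After splitting $I$ we may assume that $|I|\leq M/2$. Then the cubes of $\Z_M$ inside $I$ are cubes of integers. The corresponding statement for the Gowers norm on an interval \cite[Appendix G]{GTZ4} now bounds $\|f1_I\|_{U^{d+1}(\Z_M)}$ from below. Approximate $1_I$ in $L^{2^{d+1}}$ by a trigonometric polynomial whose coefficients have bounded absolute sum. Multiplication by a character preserves the norm, so the lemma follows.
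\end{proof}

\subsection{Proofs of the threshold theorems}

\begin{proof}[Proof of Theorem \ref{higher}] We may assume that $\epsilon\leq 1$. Put $\tau=C_k^{r+1}$ and $\delta=(\epsilon/4)^{2^k}$. There are countably many nilmanifolds and frequencies up to isomorphism. So we can enumerate a countable family that is uniformly dense in the vertical characters of rank at most $r$ and of absolute value at most $1$. Let its first member be the constant $1$.

Suppose that the theorem fails. Then for each $i$ there is a function $f_i$ on $\Z_{N_i}$ that satisfies the hypothesis, but not the conclusion with $K=i$ and the first $i$ members of the family. Apply Lemma \ref{limit} with $\eta=\epsilon\delta/4$.

For a given $i$, let $a_j$ and $b_j$ be the $U^k$ norm and the $L^p$ norm of $m\mapsto f_i(j+qm)$ on $\Z_{N_i/q}$. Let $e_j$ be the $L^p$ norm of $m\mapsto v_i(j+qm)$. Condition on the image of a cube in $\Z_q$ and use the Gowers--Cauchy--Schwarz inequality, followed by Lemma \ref{bl} for $\Z_q$. This gives
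$$\|f_i\|_{U^k}\leq(\E_j\,a_j^p)^{1/p}.$$
By Minkowski's inequality there is therefore a $j$ with
$$a_j\geq\tau b_j+\frac\epsilon2+\frac{\epsilon}{2\eta}e_j.$$
Since $a_j\leq 1$, it follows that $e_j\leq\delta/2\leq\epsilon/8$. Pass to a subsequence on which $j$ is constant, and write $F=F_j$.

The indicator of a residue class is an average of characters times unimodular constants. Hence the $U^k$ norm of $m\mapsto u_i(j+qm)$ tends to $0$. Equidistribution of cubes then gives
$$\|F\|_{U^k}\geq a_j-e_j-o(1).$$
By Lemma \ref{converse}, the function $u_i(j+qm)$ is asymptotically orthogonal to $\Psi(g_{i,j}(m)\Gamma^{(j)})$ for every fixed continuous $\Psi$. Taking $\Psi=|F|^{p-2}F$ and using H\"older's inequality, we get
$$\|F\|_p\leq b_j+e_j+o(1).$$
It follows that $\|F\|_{U^k}\geq\tau\|F\|_p+\epsilon/4$.

Corollary \ref{component} gives a frequency $\xi$ of rank at most $r$ with $\|F_\xi\|_2^2\geq\delta^{1/k}\geq2\delta$. Taking $\Psi=F_\xi$, we see that the correlation of $f_i(j+qm)$ with $F_\xi(g_{i,j}(m)\Gamma^{(j)})$ is at least $2\delta-\delta/2-o(1)$. Replace $F_\xi$ by a member of the countable family within distance $\delta/4$. For large $i$ this contradicts the choice of $f_i$.
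\end{proof}

\begin{proof}[Proof of Corollary \ref{brackets}] By Theorem \ref{higher} and Proposition \ref{bracketform}, the function $f(j+qm)$ correlates on $0\leq m<N/q$ with one of the terms $e(\phi_\nu(m))\Psi_\nu(g'(m)\Gamma')$. The substitution $m=(n-j)/q$ preserves polynomial sequences and our class of bracket polynomials. Expand the indicator of $n\equiv j$ mod $q$ into linear phases. We obtain a bracket polynomial $\phi$ such that $fe(-\phi)$ correlates on $[0,N)$ with a nilsequence of degree at most $s-1$, whose underlying function comes from a finite list. Now apply Lemma \ref{converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}] Follow the previous proof with $r=0$. Then $\phi$ is a real polynomial. By Lemma \ref{rational}, its coefficient of $n^s$ is $a/(QN)$ for integers $a$ and $Q$, with $Q$ bounded. The other terms of $\phi$ give a nilsequence of degree at most $s-1$ on the circle, which we absorb into $\Psi$. The function $f(n)e(-an^s/(QN))$ is defined on $\Z_{QN}$. Lemma \ref{converse} with $I=[0,N)$ gives the result.

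If $N$ is prime and $N>Q$, write $a/(QN)=a'/N+a''/Q$. The function $e(a''n^s/Q)$ has period $Q$, so it is a combination of $Q$ linear phases with coefficients of absolute value at most $1$. Absorb one of these phases as well and apply Lemma \ref{converse} on $\Z_N$. For the remaining boundedly many primes take $a=0$. This works because $U^{k-1}$ is a norm on a space of bounded dimension and $\|f\|_\infty\geq\epsilon$.
\end{proof}

\subsection{Periodic Heisenberg sequences}\label{heis}

Fix $R\geq 1$ and $d\geq 2$. Let $G=\R^R\times\R^R\times\R$ with the product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+y\cdot x'),$$
and let $\Gamma$ be the set of integer points. We filter $G$ by giving $x$, $y$ and $z$ the degrees $1$, $d-1$ and $d$. For a compactly supported function $\psi$ on $\R^R$ put
$$F_\psi(x,y,z)=\sum_{u\in\Z^R}\psi(x-u)\,e(z-y\cdot u).$$
This is a function on $G/\Gamma$. If $\psi$ is continuous and $d=s$, then it is a vertical character of rank $R$.

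Let $N\to\infty$ through the primes. Choose $\alpha,\beta\in N^{-1}\Z^R$, depending on $N$, such that $(\alpha,\beta)$ converges to a vector whose coordinates, together with $1$, are linearly independent over $\mathbb{Q}$. Then $(\alpha n,\beta n)$, for $n\in\Z_N$, equidistributes in $\T^{2R}$. Choose $\zeta\in N^{-2}\Z$ with $dN\zeta\equiv N\alpha\cdot\beta$ mod $1$, which is possible for $N>d$. The polynomial sequence
$$g_N(n)=(\beta n,\ \alpha n^{d-1},\ \zeta n^d)$$
is $N$-periodic. Indeed, the first two components of $g_N(n)^{-1}g_N(n+N)$ are integral, and the last is congruent to $(dN\zeta-N\alpha\cdot\beta)n^{d-1}$ mod $1$. So $f_N(n)=F_\psi(g_N(n)\Gamma)$ is a function on $\Z_N$.

We use the factorization theorem of Green and Tao \cite[Theorem 1.19]{GT} in its limit form \cite[Appendix D]{GTZ}. Given polynomial sequences on a fixed nilmanifold, indexed by $N\to\infty$, we can pass to a subsequence and write them as products $\varepsilon_Nh_N\gamma_N$ of polynomial sequences with the following properties.
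\begin{itemize}
\item On $[0,N)$ the sequence $\varepsilon_N$ is bounded and moves by $O(1/N)$ at each step.
\item The coordinates of $\log\gamma_N(n)$ are rational with a fixed denominator, and $\gamma_N$ has a fixed period modulo the lattice.
\item The sequence $h_N$ takes values in a fixed connected rational subgroup $H$. For each rational point $x$ of the nilmanifold, $h_N(n)x$ equidistributes in $Hx$ along subprogressions of $[0,N)$ of length $\gg N$.
\end{itemize}
The last statement is usually made for the identity coset. It holds for all rational points because the equidistribution criterion \cite[Theorem 2.9]{GT} is insensitive to replacing a lattice by a commensurable one.

\begin{lemma}\label{joining} Let $\psi$ be continuous. Let $F'$ be a continuous function on a nilmanifold $G'/\Gamma'$ of any degree, and let $g_N'$ be polynomial sequences with
$$\limsup_{N\to\infty}\bigl|\E_{0\leq n<N}f_N(n)\overline{F'(g_N'(n)\Gamma')}\bigr|>0.$$
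Then there is a subalgebra $\h\subseteq\g\oplus\g'$ with the following properties, where $\h_i=\h\cap(\g_i\oplus\g_i')$.
\begin{enumerate}
\item For $i=1$ and $i=d-1$ the projection $\h_i\to\g_i/\g_{i+1}$ is onto.
\item If $Z\in\h$ is central in $\g\oplus\g'$, and $\exp(tZ)$ multiplies $F_\psi\otimes\overline{F'}$ by $e(t\theta)$ for all $t$, then $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof} Factorize $(g_N,g_N')$ along a subsequence on which the correlation is bounded below, and let $\h$ be the Lie algebra of $H$. Split $[0,N)$ into boundedly many progressions on which $\gamma_N$ is constant modulo the lattice and $\varepsilon_N$ is nearly constant. We find that $F_\psi\otimes\overline{F'}$ has nonzero integral over a left translate of a closed orbit of $H$. The measure on this translate is invariant under the central elements $\exp(tZ)$. This proves (2).

Suppose that (1) fails for $i$. Then some nonzero integer combination $\ell$ of the coordinates of degree $i$ on $G$ vanishes on $\h_i$. The map $\ell$ is a homomorphism, and $\ell(g_N(n))=\theta_Nn^i$ where $\theta_N$ tends to an irrational number. On the other hand, the coefficient of $n^i$ is zero in $\ell(h_N(n))$. It is $O(N^{-i})$ in $\ell(\varepsilon_N(n))$, and it has bounded denominator in $\ell(\gamma_N(n))$. This is a contradiction.
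\end{proof}

\subsection{Optimality of the constants}

\begin{proof}[Proof of Theorem \ref{optimal}] Take $d=s$. Let $\psi$ be continuous, with $0\leq\psi\leq1$, and supported in $(-1/4,1/4)^R$. The ratio $\|\psi\|_{U^k(\R^R)}/\|\psi\|_p$ is invariant under dilation. By truncating and dilating a Gaussian, we can make it as close to $C_k^R$ as we like.

The cube group of $G$ consists of the triples with $x\in P_1(\R^R)$, $y\in P_{s-1}(\R^R)$ and $z\in P_s(\R)$. Suppose that $x(\omega)-u(\omega)$ lies in the support of $\psi$ for every $\omega$. Then the second differences of $u$ are integer vectors with entries of absolute value less than $1$, so $u\in P_1(\Z^R)$. Hence $z-y\cdot u\in P_s(\R)$, and the phases cancel in the cube product. This shows that $\|F_\psi\|_{U^k}=\|\psi\|_{U^k(\R^R)}$, while $\|F_\psi\|_p=\|\psi\|_p$. So Theorem \ref{ineq} is optimal for rank $R$. For rank $0$ take $F=1$.

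The same cancellation and the equidistribution of $\beta n$ give
$$\|f_N\|_{U^k}\to\|\psi\|_{U^k(\R^R)},\qquad\|f_N\|_p\to\|\psi\|_p.$$
Let $R=r+1$ and $C<C_k^{r+1}$. For suitable $\psi$ and $\epsilon>0$ we have $\|f_N\|_{U^k}\geq C\|f_N\|_p+\epsilon$ for all large $N$.

Suppose that $f_N$ correlates, as in Lemma \ref{joining}, with a vertical character $F'$ of frequency $\xi'$ and rank $r'$ on a nilmanifold of degree at most $s$. For $W\in\h_1$ and $Y\in\h_{s-1}$ the element $[W,Y]$ is central. By part (2) of the lemma, the pairings $B_1$ of $F_\psi$ and $B_1'$ of $F'$ pull back to the same pairing on $\h_1\times\h_{s-1}$. By part (1), $\rank B_1\leq\rank B_1'$. If $s\geq 3$ this gives $R\leq r'$, and if $s=2$ it gives $2R\leq 2r'$. Thus $r'>r$. Since $q=1$ for large primes $N$, Theorem \ref{higher} fails with the constant $C$.

Finally let $R=1$, and suppose that the conclusion of Theorem \ref{threshold} holds for infinitely many $f_N$. By the inverse theorem for $U^{k-1}$ \cite{GTZ}, the function $f_N(n)e(-an^s/(QN))$ correlates on $[0,QN)$ with a nilsequence of degree at most $s-1$ and of bounded complexity. Choose one of the $Q$ blocks of length $N$, shift it to $[0,N)$, and pass to a subsequence on which the underlying function converges uniformly. Then $f_N$ correlates with a polynomial phase times a nilsequence of lower degree. This is a vertical character of rank $0$, contrary to the previous paragraph.
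\end{proof}

\subsection{Obstructions of lower degree}

\begin{proof}[Proof of Theorem \ref{lower}] Use Section \ref{heis} with $R=1$, $d=2$ and $\psi=1_{[0,1)}$, so that
$$f_N(n)=e(\zeta n^2-\alpha n\lfloor\beta n\rfloor).$$
Suppose that $f_N$ correlates with polynomial phases of a fixed degree. By equidistribution of $\beta n$, this remains true for a continuous $L^1$ approximation of $\psi$. Apply Lemma \ref{joining} with $G'=\R$. By (1), $[\h,\h]$ contains the centre of $\g$. This contradicts (2).

It remains to compute the norm. For a cube $n(\omega)=n+\omega\cdot h$ put $u(\omega)=\lfloor\beta n(\omega)\rfloor$. The class of $u$ modulo $P_1(\Z)$ depends only on $(\beta n,\beta h)\in\T^{k+1}$. It takes finitely many values, each on a finite union of polytopes. The cube product of $f_N$ is
$$e\Bigl(-\alpha\sum_\omega(-1)^{|\omega|}n(\omega)u(\omega)\Bigr).$$
For a fixed class the sum is an integer linear form in $(n,h)$. By Lemma \ref{duality} this form is zero exactly when $u\in P_{k-2}(\Z)$. By equidistribution of $(\alpha n,\beta n)$ the other classes contribute $o(1)$. Hence $\|f_N\|_{U^k}^{2^k}$ tends to the probability $\pi_k$ that $\omega\mapsto\lfloor x+\omega\cdot y\rfloor$ has degree at most $k-2$, where $(x,y)$ is uniform in $\T^{k+1}$.

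\medskip

\noindent{\it Large $k$.} With probability $4^{1-k}$ both $y_1$ and $y_2$ have representatives of absolute value at most $2^{-k}$. Given such a $y$, the probability over $x$ that the integer part is non-constant on one of the $2^{k-2}$ faces in these two directions is at most $2^{k-2}2^{1-k}=1/2$. Otherwise the integer part depends on only $k-2$ variables. So $\pi_k\geq2\cdot4^{-k}$. For $k\geq63$ we have $C_k^{2^k}\leq2^k8^{-k-1}<\pi_k$.

\medskip

\noindent{\it The case $k=5$.} The probability of the class of $u$ is the volume of the set of $A\in P_1(\R)$ with $0\leq A-u\leq1$. Suppose that $u$ depends on $j$ variables. Let $v(\sigma)$ be the volume of the set of affine functions $A$ on $\{0,1\}^j$ with $0\leq A-u\leq1-\sigma$. The probability is the integral of $v(\sum|y_i|)$ over the remaining $k-j$ slopes $y_i$. If
$$v(\sigma)=\frac{w\,(1-\kappa\sigma)_+^{j+1}}{(j+1)!},\quad\mbox{then this integral is}\quad\frac{w\,(2/\kappa)^{k-j}}{(k+1)!}.$$
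The following classes are distinct and have degree at most $3$.

\begin{center}
\begin{tabular}{l|c|c|c|c}
$u$, up to the choice of variables & $j$ & $w$ & $\kappa$ & number\\ \hline
$0$ & $0$ & $1$ & $1$ & $1$\\
$\pm\omega_1\omega_2$ & $2$ & $1$ & $2$ & $20$\\
$\pm$ the indicator of a vertex of $\{0,1\}^3$ & $3$ & $1/2$ & $3$ & $160$\\
$\pm\lfloor(\omega_1+\omega_2+\omega_3)/2\rfloor$ & $3$ & $1$ & $2$ & $20$
\end{tabular}
\end{center}

The first row is clear. Reflections and changes of sign preserve $v$, so we check one function in each of the other rows. Put $t=A-u$.

For $u=\omega_1\omega_2$ the region is the simplex on which $t_{00}$, $t_{11}$, $1-\sigma-t_{10}$ and $1-\sigma-t_{01}$ are nonnegative. Their sum is $1-2\sigma$.

For $u=\omega_1\omega_2\omega_3$ and $A=x+\omega\cdot y$, the region is the simplex on which $x$, $t_{111}$ and $y_i'=y_i-t_{111}-\sigma$ are nonnegative. These satisfy $x+y_1'+y_2'+y_3'+2t_{111}=1-3\sigma$.

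In the last row let $c$ be the mean of $A'=A-|\omega|/2$. The conditions reduce to $A'-c\geq-\nu$ at the four even vertices, where $\nu=\min(c,\,1/2-\sigma-c)$. For $\nu\geq0$ the slopes of $A'$ range over a tetrahedron of volume $64\nu^3/3$. Integration in $c$ gives $(1-2\sigma)^4/24$.

Adding the four rows, we obtain
$$\pi_5\geq\frac{32+20+160\cdot\frac29+20}{720}=\frac{121}{810}>\frac{120}{810}=C_5^{32}.$$
This completes the proof.
\end{proof}

\end{document}
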